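\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\local}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Short Analysis of Local Search on Stable Clustering Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen-Addad and Schwiegelshohn (FOCS 2017) showed that on distribution-stable
instances of $k$-median and $k$-means, Local Search finds a nearly optimal
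solution and recovers almost all optimal clusters. We give a short,
self-contained proof of their theorem. Besides the classical constant-factor
bound for Local Search, it uses one counting argument and one inequality per
client.

The proof treats all powers $p$ of the distance at once, and it improves the
theorem in two ways. Swaps of $O(\eps^{-p}\beta^{-1})$ centers suffice, and this
dependence on $\eps$ is optimal. Recovery also holds when only a fraction of
each cluster is stable.
\end{abstract}

\section{Introduction}

The $k$-median and $k$-means objectives are hard to approximate arbitrarily well,
yet simple heuristics tend to do well on data that has a clear cluster
structure. One way to explain this is to formalize what a clear structure is and
to analyze the heuristics under that assumption.

\subsection{Stable Inputs}

Ostrovsky, Rabani, Schulman, and Swamy~\cite{ORSS12} studied inputs on which $k$
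centers are much better than $k-1$. Awasthi, Blum, and Sheffet~\cite{ABS10}
introduced the weaker condition of \emph{distribution stability}, which asks that
each optimal center be far from the clients of all other clusters, and designed
an approximation scheme for it. Cohen-Addad and Schwiegelshohn~\cite{CS17} then
proved that no special algorithm is needed. Local Search
(Algorithm~\ref{alg:LS}) is already an approximation scheme, even if only part of
each cluster satisfies the condition. If all clients satisfy it, Local Search
also recovers all but a constant number of the clusters.

This result, Theorem~4.2 of~\cite{CS17}, is our subject. The same paper has
further results on perturbation resilience and spectral separability, which we
do not revisit.

\begin{algorithm}[h]
  \caption{Local Search with swap size $t$ and accuracy $\eps$, on $n$ clients}
  \label{alg:LS}
  \begin{algorithmic}[1]
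    \State Start from any solution $\local$.
    \While{replacing at most $t$ centers of $\local$ gives a cost below
      $(1-\eps/n)\,\cost(\local)$}
    \State Make such a replacement.
    \EndWhile
    \State Return $\local$.
  \end{algorithmic}
\end{algorithm}

\subsection{Our Results: One Inequality per Client}

We prove the theorem, in the stronger form of Theorem~\ref{thm:main}, from two
short lemmas. The original proof takes nine. It first shows that most local
clusters share most of their clients with an optimal cluster. It then divides the
clients into several classes, and charges the reassignment of the few
misclassified clients to the many correctly classified ones.

Our cost analysis never counts misclassified clients and never charges one client
to another. It rests on the following observation.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
Suppose that an optimal center and a local center are close to each other and far
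from all other centers of \emph{both} solutions. A client that uses exactly one
of the two already travels a long way. It can therefore pay for a detour between
them with an $\eps$ fraction of its own cost.
\end{minipage}}
\end{center}

Stability implies that almost all centers form such pairs, by a pigeonhole count.
After that, a single inequality covers all clients and all test swaps. For
$k$-median, the swap size drops from $O(\eps^{-3}\beta^{-1})$ to
$O(\eps^{-1}\beta^{-1})$.

\subsection{Organization of the Paper}

Section~\ref{sec:related} discusses earlier work and the ideas we take from it.
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:stable} states and
proves the theorem. Appendix~\ref{app:constant} reproves the classical
constant-factor bound in the form we use. Appendix~\ref{app:tight} gives a lower
bound on the swap size, which is not needed for the theorem.

\section{Related Work}
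\label{sec:related}

\paragraph{Local Search in the Worst Case}
Arya et al.~\cite{AGKMMP04} proved that single swaps give a $5$-approximation for
$k$-median. Gupta and Tangwongsan~\cite{GuT08} simplified the analysis and
extended it to all $p\ge1$. As in~\cite{CS17}, such a bound is our starting point.

\paragraph{Local Search on Stable Instances}
Cheap clusters, and the disjoint balls around their centers, come
from~\cite{ABS10,CS17}. From~\cite{CS17} we also take the idea of discarding
balls that contain two local centers, and the choice of test swaps: one large
swap for the exceptional clusters and a single swap for each other cluster. Our
contribution is to clear the balls of the other centers of both solutions, and to
replace the charging argument by the client-by-client bound that this allows.

Related analyses appear in recent approximation algorithms, under the assumption
that using one center fewer raises the optimum. Cohen-Addad et
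al.~\cite{CGLSS25} bound the cost of a local optimum on \emph{pure} clusters,
which are defined by their overlap with a local cluster; see~\cite{CCGGLW26} for
$k$-means. Buhai et al.~\cite{Buhai26} build on the matching of~\cite{CS17}, and
bound the cost of a local optimum through pairs of clusterings that do not cross.
We use none of these results.

\paragraph{Pairing the Centers of Two Solutions}
Cohen-Addad, Klein, and Mathieu~\cite{CKM16} call two centers \emph{1-1 isolated}
if they serve nearly the same clients. Fichtenberger et al.~\cite{FLNS21}
introduced a metric counterpart, \emph{well-separated pairs}, for consistent
clustering. The pairs in Lemma~\ref{lem:struct} are of this second kind.

\section{Definitions and Notations}
\label{sec:prelim}

\paragraph{The problem}
We are given a set $A$ of $n$ clients and a set $F$ of candidate centers in a
metric space with distance $d$, an integer $k\le n$, and an exponent $p>0$. A
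\emph{solution} $S$ is a list of $k$ centers from $F$. Repetitions are allowed, so
a set of fewer than $k$ centers is also a solution. Each client is \emph{served}
by one closest entry of the list, and this divides $A$ into $k$ \emph{clusters}.
We write $\cost(S)=\sum_{x\in A}d(x,S)^p$, and $\opt$ for the minimum cost. The
cases $p=1$ and $p=2$ are $k$-median and $k$-means.

If $p<1$ then $d^p$ is a metric, and we are in the case $p=1$. We therefore assume
$p\ge1$. The notation $O_p(\cdot)$ hides factors that depend only on $p$.

\paragraph{Local optima}
For an integer $t\ge1$, a solution $\local$ is \emph{$(t,\eps)$-locally optimal}
if every solution obtained from it by replacing at most $t$ entries costs at least
$(1-\eps/n)\,\cost(\local)$. The output of Algorithm~\ref{alg:LS} has this
property. So does the output of the algorithm of~\cite{CS17}, whenever its
neighborhood includes all sets of at most $k$ centers at symmetric difference at
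most $2t$.

The following bound is classical and does not involve stability.
Appendix~\ref{app:constant} checks it for our stopping rule.

\begin{lemma}[\cite{AGKMMP04,GuT08}]
\label{lem:constant}
If $\eps\le1/3$, every $(t,\eps)$-locally optimal solution costs at most
$(10p)^p\,\opt$.
\end{lemma}

If $\opt=0$, then every local optimum has cost zero and there is nothing more to
prove. We assume $\opt>0$ from now on.

\section{Distribution Stability}
\label{sec:stable}

\begin{defn}[\cite{ABS10,CS17}]
\label{def:stable}
Let $S^*=(o_1,\dots,o_k)$ be a solution with nonempty clusters $C_1,\dots,C_k$.
Let $\beta>0$ and $0\le\delta<1$, and define the radius $\rho_i$ by
\[
  \rho_i^p=\beta\,\opt/|C_i|.
\]
The instance is \emph{$(\beta,\delta)$-stable} with respect to $S^*$ if each $C_i$
has a subset $\Delta_i$ of size at least $(1-\delta)|C_i|$ such that
$d(x,o_j)\ge\rho_j$ for all $x\in\Delta_i$ and all $j\ne i$.
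\end{defn}

Given $\eps$, let $R_i=\{x\in C_i : d(x,o_i)^p\le\eps^2\rho_i^p\}$. This is the
part of $C_i$ in the inner ring, written $\mathrm{IR}_i^{\eps^2}\cap C_i^*$
in~\cite{CS17}. We denote the entries of a second solution $\local$ by
$\ell_1,\dots,\ell_k$ and their clusters by $L_1,\dots,L_k$.

\begin{theorem}
\label{thm:main}
Consider an instance that is $(\beta,\delta)$-stable with respect to $S^*$. Let
$0<\eps\le\min(1-\delta,1/3)$, and let $\local$ be $(t,\eps)$-locally optimal.
\begin{enumerate}
\item If $t\ge 3(80p/\eps)^p/\beta$, then
  $\cost(\local)\le\bigl(1+(50p)^p\eps\bigr)\cost(S^*)$.
\item Let $\kappa=\cost(S^*)/\opt$. The entries of $\local$ can be numbered so
  that, for all but $O_p(\kappa\,\eps^{-2}\beta^{-1})$ indices $i$, the symmetric
  difference of the clusters satisfies $|C_i\sd L_i|\le\eps|R_i|$.
\end{enumerate}
\end{theorem}

\begin{rem}
Theorem~\ref{thm:main} contains Theorem~4.2 of~\cite{CS17}. The neighborhood size
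there is $4\eps^{-3}\beta^{-1}+O(\eps^{-2}\beta^{-1})$, and for $p\le2$ our $2t$
fits into the lower-order term. For general $p$, Section~3 of~\cite{CS17} allows a
factor $\eps^{-O(p)}$, and ours is $\eps^{-p}$.

Part~2 gives both recovery statements: $\ell_i$ serves at least a $1-\eps$
fraction of $R_i$, and it serves at most $\eps|R_i|$ clients from outside $C_i$.
In~\cite{CS17} these are stated for $\delta=0$, with $O(\eps^{-3}\beta^{-1})$
exceptions, and the proof identifies $\cost(S^*)$ with $\opt$, so that $\kappa=1$.
If one instead defines the radii using $\cost(S^*)$, then $\beta$ becomes
$\kappa\beta$ and $\kappa$ cancels.
\end{rem}

The proof has two steps. Lemma~\ref{lem:struct} pairs all but a few centers of the
two solutions; it uses stability but not local optimality. Lemma~\ref{lem:swap}
turns the pairing into a cost bound; it uses local optimality but not stability.

For a client $x$, let
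\[
  g_x=d(x,S^*),\qquad l_x=d(x,\local),\qquad h_x=g_x+l_x,
  \qquad\text{and let}\qquad H=\sum_{x\in A}h_x^p .
\]
The two centers that serve $x$ are at distance at most $h_x$ from each other. By
Minkowski's inequality,
\begin{equation}
\label{eq:H}
  H^{1/p}\le\cost(S^*)^{1/p}+\cost(\local)^{1/p}.
\end{equation}

\begin{lemma}
\label{lem:struct}
Let $0<\theta\le1/3$ with $\theta^p\le1-\delta$. There are a numbering of $\local$
and a set $Z$ of at most $3(4/\theta)^pH/(\beta\,\opt)$ indices such that, for all
$i\notin Z$,
\[
  d(o_i,\ell_i)\le\theta\rho_i/4
  \qquad\text{and}\qquad
  h_x\ge\rho_i/4\quad\text{for every }x\in C_i\sd L_i .
\]
\end{lemma}

\begin{proof}
Call $i$ \emph{cheap} if
\[
  \sum_{x\in C_i}h_x^p\;\le\;(\theta/4)^p\beta\,\opt\;=\;|C_i|\,(\theta\rho_i/4)^p .
\]
The number $b$ of other indices is at most $(4/\theta)^pH/(\beta\,\opt)$. Let $i$
be cheap. Averaging over $C_i$ gives a client $x$ with $h_x\le\theta\rho_i/4$, so
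$d(o_i,\local)\le\theta\rho_i/4$. Averaging over $\Delta_i$, which has at least
$\theta^p|C_i|$ elements, gives $y_i\in\Delta_i$ with $d(y_i,o_i)\le\rho_i/4$.

Let $B_i$ be the ball of radius $\rho_i/3$ around $o_i$. The balls of cheap
indices are disjoint. Indeed, if two of them, $B_i$ and $B_j$, met and
$\rho_i\le\rho_j$, then $d(y_i,o_j)\le\rho_i/4+\rho_i/3+\rho_j/3<\rho_j$, contrary
to stability.

The lists $S^*$ and $\local$ have $2k$ entries in total. Each of the $k-b$
disjoint balls contains an entry of each list, so at most $2b$ of them contain a
third entry. Let $Z$ consist of the indices of these balls and the $b$ indices
that are not cheap. Then $|Z|\le3b$. For $i\notin Z$, let $\ell_i$ be the only
entry of $\local$ in $B_i$, and number the remaining entries arbitrarily. Then
$d(o_i,\ell_i)\le\theta\rho_i/4\le\rho_i/12$.

Finally, let $i\notin Z$ and $x\in C_i\sd L_i$. One of the two entries serving $x$
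is $o_i$ or $\ell_i$, and the other lies outside $B_i$. Hence
$h_x\ge\rho_i/3-\rho_i/12=\rho_i/4$.
\end{proof}

\begin{lemma}
\label{lem:swap}
Let $\local$ be $(t,\eps)$-locally optimal with $\eps\le1$. Suppose that $Z$ is a
set of at most $t$ indices, and that $d(o_i,\ell_i)\le\eps h_x$ for all
$i\notin Z$ and all $x\in C_i\sd L_i$. Then
\[
  (1-\eps)\,\cost(\local)\le\cost(S^*)+2^p\eps H .
\]
\end{lemma}

\begin{proof}
Partition $\{1,\dots,k\}$ into \emph{blocks}: the set $Z$, if it is nonempty, and
singletons. For a block $P$, let $\calM_P$ be obtained from $\local$ by replacing
$\ell_i$ with $o_i$ for all $i\in P$. We claim that every client $x$ satisfies
\begin{equation}
\label{eq:client}
  \sum_{P}\bigl(d(x,\calM_P)^p-l_x^p\bigr)\;\le\; g_x^p-l_x^p+2^p\eps h_x^p .
\end{equation}
Let $x\in C_i\cap L_j$, and let $I$ and $J$ be the blocks of $i$ and $j$. Every
$\calM_P$ with $P\ne J$ contains $\ell_j$, so its term is at most zero. If $I=J$,
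the remaining term is at most $g_x^p-l_x^p$, and we are done.

Suppose $I\ne J$. Then $\calM_I$ contains $o_i$ and $\ell_j$, while $\calM_J$
contains $\ell_i$ and $o_j$. At least one of $i,j$ lies outside $Z$. If
$i\notin Z$ then $d(x,\ell_i)\le g_x+\eps h_x$, and if $j\notin Z$ then
$d(x,o_j)\le l_x+\eps h_x$. Thus
\[
  d(x,\calM_I)\le\min(g_x,l_x)
  \qquad\text{and}\qquad
  d(x,\calM_J)\le\max(g_x,l_x)+\eps h_x .
\]
For $0\le m\le h$, convexity gives
$(m+\eps h)^p\le(1-\eps)m^p+\eps(m+h)^p\le m^p+2^p\eps h^p$. Therefore
$d(x,\calM_I)^p+d(x,\calM_J)^p\le g_x^p+l_x^p+2^p\eps h_x^p$, and subtracting
$2l_x^p$ proves~\eqref{eq:client}.

Now sum~\eqref{eq:client} over all clients. There are at most $k\le n$ blocks,
each of size at most $t$, so local optimality gives
\[
  -\eps\,\cost(\local)\;\le\;\sum_P\bigl(\cost(\calM_P)-\cost(\local)\bigr)
  \;\le\;\cost(S^*)-\cost(\local)+2^p\eps H. \qedhere
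\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part 1.} We may assume $\cost(S^*)\le\cost(\local)$. Then
Lemma~\ref{lem:constant} and~\eqref{eq:H} give $H\le(20p)^p\opt$. Apply
Lemma~\ref{lem:struct} with $\theta=\eps$. We get $|Z|\le3(80p/\eps)^p/\beta\le t$,
and $d(o_i,\ell_i)\le\eps\rho_i/4\le\eps h_x$ for $i\notin Z$ and
$x\in C_i\sd L_i$. By Lemma~\ref{lem:swap},
\[
  \cost(\local)-\cost(S^*)\le\eps\bigl((10p)^p+(40p)^p\bigr)\opt
  \le(50p)^p\eps\,\cost(S^*).
\]

\emph{Part 2.} Lemma~\ref{lem:constant} and~\eqref{eq:H} give
$H=O_p(\kappa\,\opt)$. Apply Lemma~\ref{lem:struct} with $\theta=\eps^{1/p}/3$, so
that $|Z|=O_p(\kappa\,\eps^{-1}\beta^{-1})$. The sums
$w_i=\sum_{x\in C_i\cup L_i}h_x^p$ add up to at most $2H$. Hence all but
$O_p(\kappa\,\eps^{-2}\beta^{-1})$ indices satisfy $i\notin Z$ and
\[
  w_i\;\le\;\tfrac12\,4^{-p}\eps^2\beta\,\opt\;=\;\tfrac12\,\eps^2|C_i|\,(\rho_i/4)^p .
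\]
Fix such an index. Each client of $C_i\sd L_i$ contributes at least $(\rho_i/4)^p$
to $w_i$, so $|C_i\sd L_i|\le\eps^2|C_i|/2$. Each client of $C_i\setminus R_i$
contributes at least $\eps^2\rho_i^p$, so $|R_i|\ge|C_i|/2$. Thus
$|C_i\sd L_i|\le\eps^2|R_i|\le\eps|R_i|$.
\end{proof}

The exponent of $\eps$ in part~1 cannot be improved. The next proposition, proved
in Appendix~\ref{app:tight}, shows that a ratio of $1+O(\eps)$ requires
$t=\Omega(\eps^{-p})$ already for $\beta=1/2$ and $\delta=0$.

\begin{proposition}
\label{prop:tight}
For all $p\ge1$ and $t\ge1$, there is an instance that is $(1/2,0)$-stable with
respect to an optimal solution and has a $(t,0)$-locally optimal solution of cost
at least $\bigl(1+\tfrac14(2t)^{-1/p}\bigr)\opt$.
\end{proposition}

\appendix
\section*{Appendix}

\section{The Constant-Factor Bound}
\label{app:constant}

The argument below is that of Gupta and Tangwongsan~\cite{GuT08}, with the slack
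of the stopping rule included.

\begin{proof}[Proof of Lemma~\ref{lem:constant}]
Let $\local$ be the local optimum, and assume $\cost(\local)>0$. In this proof,
$o_i$, $C_i$ and $g_x$ refer to an optimal solution. Let $\ell_{\pi(i)}$ be an
entry of $\local$ closest to $o_i$. For $x\in C_i$ we have
$d(x,\ell_{\pi(i)})\le g_x+d(o_i,\local)\le l_x+2g_x$.

If $i$ is the only preimage of $\pi(i)$, set $\tau(i)=\pi(i)$. The remaining
indices, say $m$ of them, have at most $m/2$ images under $\pi$. So at least $m/2$
indices have no preimage, and we let $\tau$ map the $m$ remaining indices to
these, at most two to each. Then $\tau$ takes each value at most twice, and
$\pi(j)\ne\tau(i)$ whenever $j\ne i$.

Replace $\ell_{\tau(i)}$ with $o_i$. Send the clients of $C_i$ to $o_i$, and for
$j\ne i$ send those of $L_{\tau(i)}\cap C_j$ to $\ell_{\pi(j)}$. The cost changes
by at most
\[
  \sum_{x\in C_i}(g_x^p-l_x^p)+\sum_{x\in L_{\tau(i)}}\bigl((l_x+2g_x)^p-l_x^p\bigr),
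\]
and the terms of the second sum are nonnegative. Summing over the $k\le n$ choices
of $i$ gives
\[
  -\tfrac13\cost(\local)\le\opt-3\,\cost(\local)+2\sum_{x\in A}(l_x+2g_x)^p .
\]
Let $\lambda^p=\opt/\cost(\local)$. Dividing by $\cost(\local)$ and using
Minkowski's inequality, we get $8/3\le\lambda^p+2(1+2\lambda)^p$. If
$\lambda\le1/(10p)$, the right side would be at most $0.1+2e^{0.2}<8/3$. Hence
$\lambda>1/(10p)$.
\end{proof}

\section{Tightness of the Swap Size}
\label{app:tight}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Let $k=2t$, $r=k^{-1/p}$, $\mu=(1+r)^p-1$ and $r'=r(1+\mu/2)^{1/p}$. Note that
$r\le\mu\le2^p-1$ and $r\le r'\le2r\le2$. The set $F$ consists of $k$ \emph{sites}
$\{o_i,\ell_i\}$. We use the shortest-path metric of the following graph.
\begin{itemize}
\item Site $i$ has $k^2$ \emph{core} clients, each joined to $o_i$ by an edge of
  length $r$ and to $\ell_i$ by an edge of length $r'$.
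\item Each ordered pair $i\ne j$ has a client $x_{ij}$, joined to $o_i$ and
  $\ell_j$ by edges of length $1$, and to $\ell_i$ and $o_j$ by edges of length
  $1+r$.
\end{itemize}
Distinct centers are at distance at least $2r$, so every edge is a shortest path.
Centers of different sites are at distance at least $2$, so a client is at
distance more than $2$ from any center to which it is not joined.

The solution $S^*=(o_1,\dots,o_k)$ serves each client by a closest center in $F$.
It is therefore optimal, and $\opt=k^2+k(k-1)\le2k^2$. Each cluster $C_j$ has at
least $k^2$ clients, and all other clients are at distance at least $1$ from
$o_j$. So the instance is $(1/2,0)$-stable.

Consider a solution that uses $o_i$ for $i$ in a set $I$ of size $s$, and $\ell_i$
for $i\notin I$. The core of each site outside $I$ pays $k\mu/2$ more than in
$S^*$. The client $x_{ij}$ pays $\mu$ more if $i\notin I$ and $j\in I$, and the
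same otherwise. The total cost is
\[
  \opt+(k-s)k\mu/2+s(k-s)\mu\;=\;\opt+k^2\mu/2+s(t-s)\mu .
\]
Taking $s=0$, the solution $\local=(\ell_1,\dots,\ell_k)$ costs
$\opt+k^2\mu/2\ge(1+r/4)\opt$, and no choice with $s\le t$ is cheaper. Any
solution not of this form leaves some site empty. The core of that site alone then
pays at least $k^2(2^p-1)\ge k^2\mu$ more than in $S^*$, and no client pays less
than in $S^*$. Hence $\local$ is $(t,0)$-locally optimal.
\end{proof}

\end{document}
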